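\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{act}{Approximate Carrier Theorem}
\newtheorem*{wact}{Weak Approximate Carrier Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\bst}{bst}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{top}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Carrier and Nerve Theorems\\ for Covers by Arbitrary Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove nerve theorems for covers whose members need not be open, closed or
locally connected. If a metrizable space has the homotopy type of a CW
complex, then it is homotopy equivalent to the nerve of every cover that has a
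locally finite closed refinement and whose non-empty finite intersections are
contractible, or only of trivial shape.

This follows from a theorem about homotopy groups of dimensions less than $n$,
valid in every topological space, in which the refinement is replaced by a
weaker condition that we call $n$-thickness. For point-finite covers of
metrizable spaces we characterize this condition by chains of closures and
show that it is sharp.
\end{abstract}

\maketitle

\section{Introduction}

A nerve records which pieces of a space meet and forgets how they meet. Every
nerve theorem therefore needs two assumptions: that the pieces are simple, and
that they are attached to one another in a reasonable way. The second is
usually secured by taking pieces that are open, or closed and locally well
behaved. We show that it can be secured by a condition of general topology
which asks nothing of any single piece.

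Throughout, $\A=\{A_i\}_{i\in I}$ is a family of subsets of a topological
space~$E$, with non-empty union~$X$. The principal case is $E=X$. We write
$A_\sigma=\bigcap_{i\in\sigma}A_i$. The nerve~$N$ of~$\A$ is the complex of
all non-empty finite $\sigma\subset I$ with $A_\sigma\neq\emptyset$.

\begin{definition}
Let $0\le n\le\infty$. The family $\A$ is \emph{$n$-thick} in~$E$ if to each
$x\in X$ one can assign an open neighborhood $O(x)$ in~$E$ and a simplex
$J(x)\in N$ with $x\in A_{J(x)}$, in such a way that for every finite $m\le n$
\[
 O(x_0)\cap\dots\cap O(x_m)\neq\emptyset
 \quad\Longrightarrow\quad
 J(x_0)\cap\dots\cap J(x_m)\neq\emptyset .
\]
When $E$ is not mentioned, $E=X$.
\end{definition}

A cover is $\infty$-thick exactly when it has a locally finite closed
refinement (Lemma~\ref{lem:thick}). Examples are locally finite closed covers,
open covers of paracompact Hausdorff spaces, and all covers obtained from
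these by enlarging members or adding new ones. For finite~$n$ the condition is
strictly weaker.

We measure the simplicity of a piece through its neighborhoods, as in the
theory of cell-like maps~\cite{lacher}.

\begin{definition}
A non-empty set $A\subset E$ is \emph{$UV^m$} in~$E$ if each open
neighborhood~$U$ of~$A$ contains an open neighborhood~$V$ of~$A$ such that all
maps $S^j\to V$ with $0\le j\le m$ are null-homotopic in~$U$. The family $\A$
is \emph{$n$-good} in~$E$ if $A_\sigma$ is $UV^{n-|\sigma|}$ in~$E$ for each
$\sigma\in N$. It is \emph{$\infty$-good} if it is $n$-good for all
finite~$n$.
\end{definition}

The condition $UV^m$ is void for $m<0$. An open set is $UV^m$ if and only if
it is $m$-connected. Every contractible subset of a metrizable absolute
neighborhood retract (ANR) is $UV^m$ in it for all~$m$
(Lemma~\ref{lem:shape}).

Our main result, Theorem~\ref{thm:main}, implies that \emph{a topological
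space and the nerve of an $n$-thick, $n$-good cover of it have isomorphic
homotopy groups in dimensions less than~$n$}. From it we derive
Theorem~\ref{thm:homotopy}: \emph{if a cover of a metrizable space has a
locally finite closed refinement and its non-empty finite intersections have
trivial shape, then the space is homotopy equivalent to the nerve if and only
if it has the homotopy type of a CW complex}. This applies, for instance, to
every locally finite closed cover of a manifold with contractible or empty
intersections, however wild its members are.

The starting point is the paper of A.~Nag\'orko~\cite{nagorko}. Its nerve
theorem \cite[Theorem~3.3]{nagorko} concerns closed, locally finite, locally
finite dimensional, star-countable covers whose intersections are absolute
extensors for metric spaces. For metrizable spaces,
Theorems~\ref{thm:homotopy} and~\ref{thm:ae} reduce the first four assumptions
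to the existence of a refinement. Theorem~\ref{thm:homotopy} also replaces the
extension property by trivial shape, whenever the space has the homotopy type
of a complex at all. Nag\'orko's theorem is stated for normal spaces. We show
by an example that in this generality its conclusion has to be weakened to a
weak homotopy equivalence, and Theorem~\ref{thm:ae} gives that conclusion for
all spaces. Theorem~\ref{thm:main} also contains his $n$-dimensional nerve
theorem \cite[Theorem~3.4]{nagorko}, as well as the extension of
A.~Bj\"orner's theorem~\cite{bjorner} to the nerves of arbitrary open covers,
due to D.~Ramras~\cite{ramras}. We do not treat the $[L]$-homotopy
of~\cite{nagorko} or the multinerves of~\cite{ramras}. Further comparisons are
made at the beginning of Section~\ref{sec:nerve}.

\section{Carrier theorems}
\label{sec:carrier}

The Carrier Theorem of~\cite{nagorko} builds a map piece by piece, sending
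each piece into a prescribed set~$A_\sigma$. Our sets $A_\sigma$ may contain
no arcs, so we send the pieces into their neighborhoods instead.

Simplicial complexes carry the metric topology given by the $\ell_1$-distance
of barycentric coordinates. This does not change their homotopy
type~\cite{dowker}. For a point~$y$ of a complex, $\supp y$ is the set of
vertices at which its coordinates are positive, and $\tp y$ is the set of
vertices at which they are maximal. A map is \emph{$n$-connected} if, for all
base points, it is bijective on $\pi_k$ for $k<n$ and surjective on~$\pi_n$.
For $n=\infty$ this means a weak homotopy equivalence.

\begin{definition}
An \emph{envelope} of $\A$ is a family $U=\{U_\sigma\}_{\sigma\in N}$ of
subsets of~$E$ such that $A_\sigma\subset U_\sigma$, and
$U_\tau\subset U_\sigma$ whenever $\sigma\subset\tau$. It is \emph{open} if
all $U_\sigma$ are open. We write $V\le U$ if $V_\sigma\subset U_\sigma$ for
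all~$\sigma$, and put
\[
 |U|=\bigcup_{\sigma\in N}U_\sigma,\qquad
 B(U)=\{(z,y)\in E\times N\colon z\in U_{\supp y}\}.
\]
The projections are denoted by $p\colon B(U)\to|U|$ and $q\colon B(U)\to N$.
\end{definition}

The sets $A_\sigma$ form the least envelope, denoted by~$A$. The space $B(A)$
is a version of the blowup of a cover, which goes back to
G.~Segal~\cite{segal}. Open envelopes form a directed set, and they may be
taken arbitrarily small. Indeed, for any open sets $V'_\sigma\supset A_\sigma$
the formula
\begin{equation}\label{eq:small}
 V_\sigma=\bigcap_{\emptyset\neq\tau\subset\sigma}V'_\tau
\end{equation}
defines an open envelope with $V_\sigma\subset V'_\sigma$.

We use simplicial approximation as follows. Let $(\psi,\varphi)$ be a map of a
compact polyhedron into~$B(U)$, and let $\ell$ be a simplicial approximation
of~$\varphi$. Then $\supp\ell(y)\subset\supp\varphi(y)$ for all~$y$. Hence
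$(\psi,(1-s)\varphi+s\ell)$ is a homotopy in~$B(U)$, which does not move the
first coordinate.

\begin{lemma}\label{lem:thick}
\textup{(a)} A cover is $\infty$-thick if and only if it has a locally finite
closed refinement.

\textup{(b)} If $E$ is metrizable and $\A$ is $n$-thick in~$X$, then $\A$ is
$n$-thick in~$E$.
\end{lemma}

\begin{proof}
(a) By uniting members of the refinement we obtain a locally finite closed
cover $\{F_i\}_{i\in I}$ with $F_i\subset A_i$. Put $J(x)=\{i\colon x\in
F_i\}$ and $O(x)=X\setminus\bigcup_{i\notin J(x)}F_i$. If $z$ lies in all the
sets $O(x_j)$, then all the sets $J(x_j)$ contain~$J(z)$.

Conversely, let $S(z)=\bigcap\{J(x)\colon z\in O(x)\}\subset J(z)$. The sets
$J(x)$ are finite, so $S(z)=J(x_0)\cap\dots\cap J(x_m)$ for some $x_j$ with
$z\in O(x_j)$. Thus $S(z)\neq\emptyset$, and $S(z')\subset S(z)$ for all $z'$
in the neighborhood $\bigcap_jO(x_j)$ of~$z$. Therefore the sets
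$F_i=\{z\colon i\in S(z)\}\subset A_i$ form a locally finite closed cover.

(b) We use Kuratowski's extension of open sets. Let
\[
 O'(x)=\{z\in E\colon d(z,X)<d(z,X\setminus O(x))\},
\]
where $d(z,\emptyset)=\infty$. This is an open neighborhood of~$x$ in~$E$. If
$z\in O'(x_j)$ for $j=0,\dots,m$, then some point of $X$ is at distance less
than $\min_jd(z,X\setminus O(x_j))$ from~$z$. That point lies in all the sets
$O(x_j)$.
\end{proof}

The next theorem explains the role of thickness. It assumes nothing about the
connectivity of the sets~$A_\sigma$.

\begin{theorem}\label{thm:envelope}
Let $1\le n\le\infty$, and let $\A$ be $n$-thick in~$E$ or consist of open
subsets of~$E$. Then for each open envelope $U$ there is an open envelope
$W\le U$ such that $p\colon B(W)\to|W|$ is $n$-connected.
\end{theorem}

We need two known facts. The first is a case of Bj\"orner's
theorem~\cite{bjorner}. \emph{If a complex is the union of a non-empty family
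of subcomplexes, any $n+1$ or fewer of which have contractible intersection,
then it is $(n-1)$-connected.} Indeed, by compactness it suffices to consider
finite unions $L_1\cup\dots\cup L_r$ and finite~$n$. The cases $r=1$ and $n=0$
are trivial. Otherwise, by induction, $L'=L_1\cup\dots\cup L_{r-1}$ is
$(n-1)$-connected and $L'\cap L_r$ is $(n-2)$-connected, so $L'\cup L_r$ is
$(n-1)$-connected.

The second is E.~Michael's selection theorem \cite[Theorem~1.2]{michael},
whose relation to carriers is pointed out in~\cite{nagorko}. \emph{Let $\Phi$
be a lower semi-continuous multivalued map from the disc $D^k$ to a complete
metric space. If its values are closed and $(k-1)$-connected and form an
equi-$LC^{k-1}$ family, then each continuous selection of $\Phi$ over
$S^{k-1}$ extends to a continuous selection over~$D^k$.}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
The fiber of $p$ over $z\in|W|$ is the subcomplex
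$K(z)=\{\sigma\in N\colon z\in W_\sigma\}$. We first choose $W$ so that all
fibers are $(n-1)$-connected. If $\A$ is open, we take $W=A$; then each $K(z)$
is a cone. If $\A$ is $n$-thick, we put
\[
 W_\sigma=\bigcup_{x\in A_\sigma}\bigl(O(x)\cap U_{\sigma\cup J(x)}\bigr).
\]
Here $x\in A_{\sigma\cup J(x)}$, so $\sigma\cup J(x)$ is a simplex of~$N$ and
$x\in W_\sigma$. Since $U$ is an open envelope, so is~$W$, and $W\le U$.

Fix $z\in|W|$. Then $K(z)$ is the union of the subcomplexes
\[
 K_x=\{\sigma\in N\colon x\in A_\sigma,\ z\in O(x)\cap U_{\sigma\cup J(x)}\},
 \qquad x\in X.
\]
If $\sigma\in K_x$ and $i\in J(x)$, then $\sigma\cup\{i\}\in K_x$. So a
non-empty $K_x$ is a cone with apex~$i$, for each $i\in J(x)$. Suppose that
$K_{x_0},\dots,K_{x_m}$ are non-empty and $m\le n$. Then $z$ lies in all the
sets $O(x_j)$, so some $i$ lies in all the sets $J(x_j)$. Hence
$\bigcap_jK_{x_j}$ is a cone with apex~$i$. By the first fact, $K(z)$ is
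$(n-1)$-connected.

The map $p$ is onto. It remains to show that for finite $k$ with $1\le k\le n$
and each $\psi\colon D^k\to|W|$, every lift $(\psi,\varphi)$ of~$\psi$ over
$S^{k-1}$ extends to a lift over~$D^k$, after a homotopy through lifts. By
simplicial approximation we may assume that $\varphi$ maps into the
skeleton~$N^{(k)}$. This skeleton is complete and its subcomplexes are closed.

Let $\Phi(u)=K(\psi(u))^{(k)}$. These sets are $(k-1)$-connected. The map
$\Phi$ is lower semi-continuous, because for $y\in N^{(k)}$ the set
$\{u\colon y\in\Phi(u)\}=\psi^{-1}(W_{\supp y})$ is open. Consider an open
ball about~$y$ whose radius is less than each positive coordinate of~$y$. The
support of each of its points contains $\supp y$, so the ball meets every
subcomplex in a set that is empty or star-shaped about~$y$. Hence the values
of $\Phi$ form an equi-$LC^{k-1}$ family. Michael's theorem extends $\varphi$
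to a selection of~$\Phi$, which gives the required lift.
\end{proof}

We turn to the projection~$q$. For a finite simplicial complex $T$ define maps
$h,h'\colon T\to T$ as follows. If $\mu$ is the largest coordinate of
$y=(y_v)$, then the coordinates of $h(y)$ are proportional to
$\max(y_v-\mu/2,0)$, and those of $h'(y)$ are proportional to
$\min(y_v,\mu/2)$. Let $h_s$ and $h'_s$ be the linear homotopies from the
identity to $h$ and~$h'$. Then
\begin{equation}\label{eq:h}
 \supp h(y)\subset\tp h'(y),\qquad
 \supp h_s(y)\subset\supp y=\supp h'_s(y).
\end{equation}

\begin{lemma}\label{lem:lift}
Let $U^0\le\dots\le U^n$ be envelopes, not necessarily open. Assume that every
map $S^{j-1}\to U^{j-1}_\sigma$ is null-homotopic in $U^j_\sigma$ whenever
$1\le j\le n+1-|\sigma|$. Let $1\le k\le n$, let
$\beta\colon S^{k-1}\to B(U^0)$ be a map, and let $\varphi\colon D^k\to N$
extend~$q\beta$. Then $\beta$ extends to a map
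$\bar\beta\colon D^k\to B(U^n)$ such that $q\bar\beta$ is homotopic to
$\varphi$ relative to~$S^{k-1}$.
\end{lemma}

\begin{proof}
We may replace $(\beta,\varphi)$ by a pair homotopic to it through pairs of
the same kind, since the homotopy of $\beta$ can be absorbed in a collar
of~$S^{k-1}$. So we assume that $\varphi$ is simplicial on a triangulation $T$
of~$D^k$. Write $\beta=(\psi,\varphi|S^{k-1})$.

A $j$-simplex $\Delta$ of the barycentric subdivision of $T$ is given by a
chain $t_0\subsetneq\dots\subsetneq t_j$ of simplices of~$T$. Put
$\sigma(\Delta)=\varphi(t_0)\in N$. Then
\[
 j\le k-\dim t_0\le n+1-|\sigma(\Delta)|,
\]
and $\sigma(\Delta')\supset\sigma(\Delta)$ for each face $\Delta'$
of~$\Delta$. The support of each point of $\Delta$ contains~$t_0$. Hence
$\psi(\Delta)\subset U^0_{\sigma(\Delta)}$ if $\Delta\subset S^{k-1}$.

We extend $\psi$ over $D^k$, by induction on skeleta, so that each $j$-simplex
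$\Delta$ is mapped into~$U^j_{\sigma(\Delta)}$. A vertex $\Delta$ outside
$S^{k-1}$ is sent to any point of~$A_{\sigma(\Delta)}$. If $j\ge1$, then the
boundary of $\Delta$ is already mapped into $U^{j-1}_{\sigma(\Delta)}$, and
the assumption provides the extension. An interior point $y$ of $\Delta$ has
$\tp y=t_0$, so
\[
 \psi(y)\in U^n_{\varphi(\tp y)}\qquad\text{for all }y\in D^k.
\]
By the first part of~\eqref{eq:h}, $(\psi h',\varphi h)$ maps $D^k$
into~$B(U^n)$. By the second part, $\beta_s=(\psi h'_s,\varphi h_s)|S^{k-1}$
is a homotopy in~$B(U^0)$. Thus $(\beta_s,\varphi h_s)$ deforms
$(\beta,\varphi)$ to a pair for which $(\psi h',\varphi h)$ is a solution.
\end{proof}

\begin{definition}
Let $\{H_\lambda\}$ be an inverse system of groups or pointed sets. Compatible
morphisms $H_\lambda\to H$ form a \emph{pro-isomorphism} if they are all
surjective, and for each $\lambda$ there is a bonding morphism
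$H_\mu\to H_\lambda$ that identifies any two elements with the same image
in~$H$.
\end{definition}

\begin{act}
Let $1\le n<\infty$, let $\A$ be $n$-good in~$E$, and let $b\in B(A)$. As $U$
runs over open envelopes, the morphisms
$q_*\colon\pi_k(B(U),b)\to\pi_k(N,q(b))$ form a pro-isomorphism for $k<n$ and
are surjective for $k=n$.
\end{act}

\begin{proof}
Start with $U^n=U$. Using $n$-goodness and~\eqref{eq:small}, choose open
envelopes $U^{n-1},\dots,U^0$ that satisfy the assumption of
Lemma~\ref{lem:lift}. The image of $q$ contains all vertices of~$N$, so $q_*$
is onto for $k=0$. The lemma with constant $\beta$ shows that $q_*$ is onto
for $1\le k\le n$. It also shows that a map $S^k\to B(U^0)$ with $k<n$ is
null-homotopic in $B(U)$ if it is null-homotopic in~$N$.
\end{proof}

Beyond the lowest dimensions it is enough to control homology.

\begin{definition}
Let $2\le n<\infty$. The family $\A$ is \emph{weakly $n$-good} in $E$ if it is
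$2$-good and, for each $\sigma\in N$, each open neighborhood $U$ of $A_\sigma$
contains an open neighborhood $V$ of $A_\sigma$ such that
$\tilde H_j(V)\to\tilde H_j(U)$ is zero for $j\le n-|\sigma|$. Homology is
singular, with integer coefficients.
\end{definition}

\begin{wact}
The conclusion of the Approximate Carrier Theorem holds if $\A$ is weakly
$n$-good in~$E$.
\end{wact}

An inverse system is \emph{pro-trivial} if each term receives a trivial
bonding morphism. We use the relative Hurewicz theorem for inverse systems
\cite[Chapter~II, \S4]{ms} in the following form. \emph{Let
$\{(Z_\lambda,C_\lambda)\}$ be an inverse system of pointed pairs of path
connected spaces, with $\{\pi_1(Z_\lambda)\}$ and $\{\pi_1(C_\lambda)\}$
pro-trivial. If $\{H_k(Z_\lambda,C_\lambda)\}$ is pro-trivial for all
$k\le n$, then so is $\{\pi_k(Z_\lambda,C_\lambda)\}$ for $1\le k\le n$.}

\begin{proof}
For $k\le1$ the assertion holds because $\A$ is $2$-good. Let $\tilde N$ be
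the universal cover of the component of $q(b)$ in~$N$. Let $C(U)$ be its
pullback to~$B(U)$, with projection $\tilde q_U\colon C(U)\to\tilde N$ and a
base point over~$b$. For $k\ge2$ we may replace $q$ by~$\tilde q_U$. By the
cases $k=0,1$, the systems $\{\pi_0(C(U))\}$ and $\{\pi_1(C(U))\}$ are
pro-trivial. In particular, $\{C(U)\}$ is isomorphic as an inverse system to
the system of path components of the base point.

Cover $\tilde N$ by the open stars of its vertices, and $C(U)$ by their
inverse images. Let $\tilde\sigma$ be a simplex of $\tilde N$
over~$\sigma\in N$. The corresponding intersection in $\tilde N$ is
contractible. The one in $C(U)$ is homeomorphic to
$\{(z,y)\in B(U)\colon\supp y\supset\sigma\}$, and moving $y$ linearly to the
barycenter of $\sigma$ deforms it onto a copy of~$U_\sigma$. So the
Mayer--Vietoris spectral sequence of these open covers, for the homology of
the mapping cylinder pair of $\tilde q_U$, takes the form
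\[
 E^1_{s,t}=\bigoplus_{\dim\tilde\sigma=s}\tilde H_{t-1}(U_\sigma)
 \ \Longrightarrow\ H_{s+t}(\tilde q_U).
\]
It is natural in~$U$. If $s+t\le n$, then $t-1\le n-|\sigma|$. Hence
by~\eqref{eq:small} there is an open envelope $V\le U$ whose inclusion induces
zero on all such terms. For $k\le n$ this inclusion lowers the filtration
of~$H_k$, so a composition of $n+1$ such inclusions is zero on~$H_k$.

By the Hurewicz theorem, $\{\pi_k(\tilde q_U)\}$ is pro-trivial for
$1\le k\le n$. The assertion now follows from the exact homotopy sequences of
the maps~$\tilde q_U$.
\end{proof}

\section{Nerve theorems}
\label{sec:nerve}

For open covers, the theorem of A.~Weil~\cite{weil} has been extended to
arbitrary spaces and to partial connectivity; see \cite{bkrr,ramras}, and
\cite{gillespie} for homology. For closed covers, K.~Borsuk~\cite{borsuk},
A.~Borel and J.-P.~Serre \cite[Theorem~8.2.1]{bs} and
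Nag\'orko~\cite{nagorko} assume that the intersections are absolute retracts
or extensors. Maps into nerves of closed covers were also studied by
J.~Dugundji~\cite{dugundji}. The general theorems for closed covers of
U.~Bauer, M.~Kerber, F.~Roll and A.~Rolle~\cite{bkrr} and of
V.~de~Silva~\cite{desilva} assume that certain inclusions are cofibrations.
P.~Blagojevi\'c, R.~Karasev and B.~Zsigri \cite[Appendix~A]{bkz} allow sets
that are neither open nor closed, provided they are suitable unions of cells
of a regular CW complex.

For \v Cech cohomology it has been known since Leray that locally finite
closed covers need no local assumptions \cite[II.5.2]{godement}. The analogous
shape statement for finite closed covers of compacta should be regarded as
folklore. To our knowledge, the notion of $n$-thickness and the theorems below
for general covers are new.

\begin{theorem}\label{thm:main}
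Let $1\le n\le\infty$. Let $\A$ be a family of subsets of a topological
space~$E$, with union~$X$ and nerve~$N$. Assume that $\A$ is $n$-thick or open
in~$E$, and that it is $n$-good or weakly $n$-good in~$E$. Let $x\in X$ and
$y\in N$ satisfy $x\in A_{\supp y}$. Then for each $k<n$ there is a
pro-isomorphism
\[
 \varkappa\colon\{\pi_k(G,x)\}\to\pi_k(N,y),
\]
where $G$ runs over all sufficiently small open neighborhoods of $X$ in~$E$.
In particular, if $E=X$, then
\[
 \pi_k(X,x)\cong\pi_k(N,y)\qquad\text{for all }k<n.
\]
If $n$ is finite and $\A$ is $(n+1)$-thick or open, then there are also
compatible epimorphisms $\pi_n(G,x)\to\pi_n(N,y)$.
\end{theorem}

When $E$ is an ANR, the systems $\{\pi_k(G,x)\}$ are the homotopy pro-groups
of $X$ in the sense of shape theory~\cite{morita,ms}.

\begin{proof}
Let $b=(x,y)$. By Theorem~\ref{thm:envelope}, fix an open envelope $W^0$ such
that $p\colon B(W^0)\to G_0=|W^0|$ is $n$-connected. For $k<n$ and an open set
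$G$ with $X\subset G\subset G_0$, define $\varkappa$ as the composition
\[
 \pi_k(G,x)\to\pi_k(G_0,x)\xrightarrow{p_*^{-1}}\pi_k(B(W^0),b)
 \xrightarrow{q_*}\pi_k(N,y).
\]
Let $U_\sigma=W^0_\sigma\cap G$. Then $\varkappa p_*=q_*$ on $\pi_k(B(U),b)$.
By the carrier theorems $q_*$ is onto, hence so is~$\varkappa$.

By the same theorems there is an open envelope $V\le U$ such that elements of
$\pi_k(B(V),b)$ with equal images in $\pi_k(N,y)$ have equal images in
$\pi_k(B(U),b)$. Choose an open envelope $W\le V$ such that
$p\colon B(W)\to G'=|W|$ is $n$-connected. Two elements of $\pi_k(G',x)$ with
the same image under $\varkappa$ lift to elements of $\pi_k(B(W),b)$ with the
same image under~$q_*$. The lifts become equal in~$B(U)$, so the two elements
become equal in~$G$.

For the last assertion choose $W^0$ so that $p$ is $(n+1)$-connected. The
first paragraph then applies to $k=n$ as well.
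\end{proof}

\begin{remark*}
Let $\A$ be an open cover of $X$, and take $W^0=A$. A canonical map
$f\colon X\to N$ gives the section $(id_X,f)$ of~$p$, so $\varkappa=f_*$.
Suppose that $\A$ is weakly regular for at most $n$-dimensional spaces in the
sense of~\cite{nagorko}. Then $\bigcup_{i\in\sigma}A_i$ is $(n-1)$-connected
for each $\sigma\in N$.

If all unions formed from $r$ open sets with a common point have trivial
reduced homology through dimension $n-1$, then their intersection has trivial
reduced homology through dimension $n-r$. This follows by induction: by the
Mayer--Vietoris sequence, the traces of the other sets on the first one
satisfy the assumption with $n-1$ in place of~$n$. Hence $\A$ is weakly
$n$-good, or $1$-good if $n=1$, and Theorem~\ref{thm:main} contains
\cite[Theorem~3.4]{nagorko}.
\end{remark*}

We pass to homotopy equivalences. We use the following standard
facts~\cite{hu}. Every metrizable space is a closed subset of an ANR, and open
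subsets of ANRs are ANRs. Given two maps of a metrizable space into an ANR,
every homotopy between their restrictions to a closed set extends to a
homotopy between their restrictions to a neighborhood of that set.

A non-empty metrizable space has \emph{trivial shape} if all its maps into
ANRs are null-homotopic. Contractible spaces and cell-like compacta are
examples. The next lemma follows from the work of K.~Morita~\cite{morita}. We
include a proof because the set is not assumed to be closed.

\begin{lemma}\label{lem:shape}
If a subset $Y$ of an ANR $E$ has trivial shape, then it is $UV^m$ in $E$ for
all~$m$.
\end{lemma}

\begin{proof}
Let $U$ be an open neighborhood of~$Y$, and let
$Z=(Y\times\{0\})\cup(U\times(0,1])$. The projection $Z\to U$ is
null-homotopic on the closed subset $Y\times\{0\}$. Hence it is null-homotopic
on $Z\cap\Omega$ for some open $\Omega\subset U\times[0,1)$ that contains
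$Y\times\{0\}$. Let $V=\{z\colon(z,0)\in\Omega\}$, and let $\delta(z)$ be half
the distance from $(z,0)$ to $(U\times[0,1])\setminus\Omega$. The map
$z\mapsto(z,\delta(z))$ sends $V$ into $Z\cap\Omega$, so the inclusion
$V\subset U$ is null-homotopic.
\end{proof}

\begin{theorem}\label{thm:homotopy}
Let $\A$ be a cover of a metrizable space $X$ by arbitrary sets. Assume that
$\A$ has a locally finite closed refinement, and that $A_\sigma$ has trivial
shape for each $\sigma\in N$. Then $X$ is homotopy equivalent to $N$ if and
only if $X$ has the homotopy type of a CW complex.
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency, embed $X$ as a closed subset of an
ANR~$E$. By Lemmas~\ref{lem:thick} and~\ref{lem:shape}, $\A$ is $\infty$-thick
and $\infty$-good in~$E$. Let $W^0$, $G_0$ and $\varkappa$ be as in the proof
of Theorem~\ref{thm:main}, with $n=\infty$. Since $p\colon B(W^0)\to G_0$ is a
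weak homotopy equivalence, there is a map $f\colon X\to B(W^0)$ such that $pf$
is homotopic to the inclusion. Up to a change of base point, $qf$ induces the
compositions
\begin{equation}\label{eq:comp}
 \pi_k(X,x)\to\pi_k(G_0,x)\xrightarrow{\varkappa}\pi_k(N,y).
\end{equation}
By Whitehead's theorem it suffices to show that these are bijective.

The space $X$ is homotopy equivalent to an ANR, for instance to a simplicial
complex with the metric topology. Extend such an equivalence over an open
neighborhood $G_1\subset G_0$ of~$X$, and compose it with a homotopy inverse.
This gives a map $\rho\colon G_1\to X$ with $\rho|X\simeq id_X$. So
$\pi_k(X,x)\to\pi_k(G_1,x)$ is injective. By Theorem~\ref{thm:main}, two
elements identified by~\eqref{eq:comp} become equal in~$G_1$. Hence
\eqref{eq:comp} is injective.

The homotopy $\rho|X\simeq id_X$ extends to a homotopy in $G_0$ between
$\rho|G_2$ and the inclusion of~$G_2$, for some open neighborhood
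$G_2\subset G_1$ of~$X$. The track of $x$ lies in~$X$. Therefore the image of
$\pi_k(G_2,x)$ in $\pi_k(G_0,x)$ is contained in the image of $\pi_k(X,x)$.
Since $\varkappa$ maps $\pi_k(G_2,x)$ onto $\pi_k(N,y)$, the
composition~\eqref{eq:comp} is surjective.
\end{proof}

The assumption on the homotopy type of $X$ is not automatic, and trivial shape
cannot be replaced by weak contractibility even when $X=S^2$. Examples of both
kinds, with covers by two closed sets, are given in~\cite{bkrr}. For covers by
absolute extensors no assumption on the space is needed.

\begin{theorem}\label{thm:ae}
Let $\A$ be a cover of a topological space $X$ that has a locally finite
closed refinement. If $A_\sigma$ is an absolute extensor for compact metric
spaces for each $\sigma\in N$, then there is a weak homotopy equivalence
$N\to X$. If $X$ is metrizable and each $A_\sigma$ is an absolute extensor for
metric spaces, then this map is a homotopy equivalence.
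\end{theorem}

\begin{proof}
Let $\mathcal C$ be the class of compact metric spaces or the class of metric
spaces. Let $\{P_i\}$ be a locally finite closed cover of $P\in\mathcal C$.
Let $\{Y_i\}$ be subsets of another space, such that $Y_\sigma$ is a non-empty
absolute extensor for $\mathcal C$ whenever $P_\sigma\neq\emptyset$. Then
\begin{itemize}
\item[($*$)] every map of a closed subset of $P$ that sends points of $P_i$
into $Y_i$, for all~$i$, extends over $P$ with the same property.
\end{itemize}
For finite covers this is the Carrier Theorem of~\cite{nagorko}: one extends
over the sets $P_\sigma$ in order of decreasing~$|\sigma|$. In general, take a
locally finite closed cover of $P$ by sets that meet only finitely many~$P_i$.
Well-order it and extend over its members in turn, by the finite case. Local
finiteness ensures that all partial maps are continuous and have closed
domains.

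Let $\{F_i\}$ be a locally finite closed cover of $X$ with $F_i\subset A_i$.
Take $E=X$ and an open envelope $W$ such that $p\colon B(W)\to X$ is a weak
homotopy equivalence. By Lemma~\ref{lem:lift} with all $U^j=A$, the map
$q\colon B(A)\to N$ is a weak homotopy equivalence as well.

Let $\psi\colon S^k\to X$ be a map and let $P_i=\psi^{-1}(F_i)$. Let $L$ be
the finite full subcomplex of $N$ on the vertices $i$ with
$P_i\neq\emptyset$. The non-empty intersections of the barycentric stars
$\bst i=\{y\in L\colon i\in\tp y\}$ are compact polyhedral cones, hence
absolute extensors. By~($*$) there are maps $\varphi\colon S^k\to L$ and
$g\colon L\to X$ with $\varphi(P_i)\subset\bst i$ and
$g(\bst i)\subset A_i$. By~($*$) applied to the sets $P_i\times[0,1]$, we have
$\psi\simeq g\varphi$. By~\eqref{eq:h}, $(gh',h)$ maps $L$ into $B(A)$, and
$gh'\simeq g$. So $\psi$ lifts to $B(A)$ up to homotopy.

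It follows that every map $S^k\to B(W)$, $k\ge0$, is freely homotopic to a map
into~$B(A)$. Hence $q\colon B(W)\to N$ is bijective on $\pi_0$ and injective
on homotopy groups. It is surjective on homotopy groups because its
restriction to $B(A)$ is. Thus it is a weak homotopy equivalence and has a
right homotopy inverse. Composing this inverse with $p$ proves the first
assertion.

For the second assertion apply~($*$) to the covers $\{F_i\}$ of $X$ and
$\{\bst i\}$ of the whole nerve. The latter is closed, and it is locally
finite because $\tp y'\subset\tp y$ for $y'$ near~$y$. We obtain
$g\colon N\to X$ with $g(\bst i)\subset A_i$. The non-empty intersections of
barycentric stars are cones and subcomplexes of the barycentric subdivision,
hence contractible ANRs~\cite{hu}. So we also obtain $\varphi\colon X\to N$
with $\varphi(F_i)\subset\bst i$, and then a homotopy $g\varphi\simeq id_X$.
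Thus $X$ is dominated by $N$, so it has the homotopy type of a CW complex and
Whitehead's theorem applies.
\end{proof}

\begin{remark*}
In the second assertion, ``metrizable'' cannot be replaced by ``normal'', even
for the cover $\{X\}$. Let $H=[0,\infty)$, choose $\xi\in\beta H\setminus H$,
and let $X$ be the image of $H$ in the compact Hausdorff space obtained from
$\beta H$ by identifying $\xi$ with~$0$. The space $X$ is regular and
$\sigma$-compact, hence normal. No sequence in $H$ converges to~$\xi$, so the
continuous bijection $H\to X$ has a sequentially continuous inverse. Therefore
metric spaces have the same maps into $X$ as into~$H$, and $X$ is an absolute
extensor for metric spaces.

Let $u(t)=t/(1+t)$. The map $e^{2\pi iu}$ is continuous on~$X$. If it were
null-homotopic, it would lift to a continuous real function on~$X$, differing
from $u$ by a constant. But $u$ is not continuous on~$X$, since every
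neighborhood of $0$ in $X$ is unbounded. So $X$ is not contractible.
Consequently \cite[Theorem~3.3]{nagorko} needs an additional hypothesis for
non-metrizable spaces. Its proof uses that the intersections are absolute
extensors for $X\times[0,1]$.
\end{remark*}

Finally we show that thickness is the right condition. For point-finite covers
of metrizable spaces it can be tested on closures, and it is necessary for
Theorem~\ref{thm:envelope} to hold on all subspaces.

\begin{theorem}\label{thm:char}
Let $\A$ be a point-finite cover of a metrizable space $X$, and let
$1\le n\le\infty$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The cover $\A$ is $n$-thick.
\item[(b)] If $m\le n$ is finite and $Y_0,\dots,Y_m$ are non-empty subsets of
$X$ with $\Cl Y_0\subset\dots\subset\Cl Y_m$, then some member of $\A$ meets
every~$Y_j$.
\item[(c)] For each non-empty $Y\subset X$, the cover $\{A_i\cap Y\}$ has an
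open envelope $W$ in $Y$ such that $p\colon B(W)\to Y$ is $n$-connected.
\end{enumerate}
\end{theorem}

For $n=1$, condition (b) says that the star of each point is a neighborhood of
that point. These are the semi-open covers of H.~Junnila~\cite{junnila}.

\begin{proof}
Thickness passes to traces on subspaces, so (a) implies (c) by
Theorem~\ref{thm:envelope}.

Assume (b). We prove (a) with $J(x)=\{i\colon x\in A_i\}$. For a finite set
$S\subset I$ and $k\ge0$, let $Z_k(S)$ be the set of points $x$ with the
following property: there are sets $Y_0=\{x\},Y_1,\dots,Y_k$ with increasing
closures, and a function $f\colon S\to\{0,\dots,k\}$, such that
$A_i\cap Y_{f(i)}=\emptyset$ for all $i\in S$. Clearly $Z_k(\emptyset)=X$.
Moreover:
\begin{enumerate}
\item[(i)] $x\in Z_k(S)$ if and only if $x\in Z_k(S\cap J(x))$;
\item[(ii)] $Z_k(S)=Z_{|S|}(S)$ for $k\ge|S|$;
\item[(iii)] $\Cl Z_k(S)\subset Z_{k+1}(S)$.
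\end{enumerate}
For (i), put $f(i)=0$ when $i\notin J(x)$. For (ii), delete the unused sets
$Y_j$ with $j\ge1$, and repeat the last set as often as needed. For (iii), let
$x\in\Cl Z_k(S)$, and choose sets $Y^z_j$ and a function $f_z$ for each
$z\in Z_k(S)$. There are only finitely many such functions, so $x\in\Cl D$ for
some $D\subset Z_k(S)$ on which $f_z$ equals a fixed~$f$. The sets
$Y_0=\{x\}$ and $Y_{j+1}=\bigcup_{z\in D}Y^z_j$, with the function $f+1$, show
that $x\in Z_{k+1}(S)$.

By (ii), for a given $x$ there are only finitely many sets $\Cl Z_k(S)$ with
$S\subset J(x)$. Choose $r(x)>0$ such that the ball of radius $2r(x)$ about
$x$ misses those of them that do not contain~$x$. Let $O(x)$ be the open ball
of radius $r(x)$ about~$x$.

Suppose that $O(x_0),\dots,O(x_m)$ have a common point, where $m\le n$. Number
the points so that $r(x_0)\ge\dots\ge r(x_m)$. Then
$d(x_j,x_{j+1})<2r(x_j)$. Put $S_j=J(x_0)\cap\dots\cap J(x_j)$. We claim that
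$x_j\notin Z_{m-j}(S_j)$. For $j=0$ this follows from~(b). If it holds for
some $j<m$, then $x_j\notin\Cl Z_{m-j-1}(S_j)$ by~(iii). Hence
$x_{j+1}\notin Z_{m-j-1}(S_j)$ by the choice of~$r(x_j)$, and (i) gives the
claim for $j+1$. Finally $x_m\notin Z_0(S_m)$ implies $S_m\neq\emptyset$. This
proves~(a).

Now assume that (b) fails for sets $Y_0,\dots,Y_m$, with $m$ as small as
possible. We show that (c) fails for $Y=\bigcup_jY_j$. We have $1\le m\le n$,
and $\A$ is $(m-1)$-thick. This is trivial for $m=1$, and otherwise follows
from the previous part. Let $O$ and $J$ be the corresponding assignments.

For each $i$ choose $f(i)$ with $A_i\cap Y_{f(i)}=\emptyset$. If $A_\sigma$
meets~$Y_j$, then $j\notin f(\sigma)$. So $f$ is a simplicial map from the
nerve of $\{A_i\cap Y\}$ to the boundary of the simplex $\Delta^m$ with
vertices $0,\dots,m$.

Let $W$ be any open envelope of $\{A_i\cap Y\}$ in~$Y$. Since
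$Y_{j-1}\subset\Cl Y_j$, we can choose points successively so that
\[
 x_j\in Y_j\cap\bigcap_{l<j}\bigl(O(x_l)\cap W_{J(x_l)}\bigr).
\]
The point $z=x_m$ lies in all the sets $O(x_j)$ and $W_{J(x_j)}$. For each
proper face $F$ of $\Delta^m$ choose, by $(m-1)$-thickness, a vertex
$\theta(F)\in\bigcap_{j\in F}J(x_j)$. If $F_0\subset\dots\subset F_r$ and
$j\in F_0$, then all the vertices $\theta(F_l)$ lie in~$J(x_j)$. Hence
$\theta$ is a simplicial map from the barycentric subdivision of
$\partial\Delta^m$ into the fiber of $p$ over~$z$.

Points of the simplex $F_0\subset\dots\subset F_r$ have positive $j$th
coordinate for $j\in F_0$. Their images under $f\theta$ have zero $j$th
coordinate, because $j\notin f(J(x_j))$. Thus $f\theta$ is a self-map of an
$(m-1)$-sphere without fixed points, so it is essential. It follows that
$(z,\theta)$ is an essential map $S^{m-1}\to B(W)$ whose composition with $p$
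is constant. Hence $p$ is not $n$-connected.
\end{proof}

\begin{remark*}
The following examples show that the assumptions are sharp.

(1) \emph{In Theorem~\ref{thm:main}, $n$-thickness cannot be replaced by
$(n-1)$-thickness, even for finite covers by convex sets.} Define the level of
a point of $\Delta^n$ as the index of its last non-zero barycentric
coordinate. For $0\le j\le n$, let $A_j$ be the set of points whose level is
not~$j$. The level of an interior point of a segment is the larger of the
levels of its ends, so all $A_j$ are convex. By Lemma~\ref{lem:shape} the
cover is $\infty$-good. Any $n$ points lie in a common member, so the cover is
$(n-1)$-thick, with $O(x)=\Delta^n$ and $J(x)=\{j\colon x\in A_j\}$. Its nerve
is $\partial\Delta^n$, so the conclusion fails for $k=n-1$.

(2) \emph{The exponent $n-|\sigma|$ cannot be lowered for any value
$r=|\sigma|\le n$.} Write $S^{n-1}$ as the join
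$S^{n-r}*\partial\Delta^{r-1}$, and cover it by the joins of $S^{n-r}$ with
the $r$ facets of~$\Delta^{r-1}$. For $r=1$ this is the cover by the sphere
itself. The nerve is a simplex. The intersection of all members is $S^{n-r}$,
and the other intersections are contractible.

(3) \emph{Without point-finiteness, condition \textup{(b)} does not imply a
nerve theorem.} Cover the circle $\mathbb R/\mathbb Z$ by the images of the
intervals $[0,1-1/k]$, $k\ge2$. Every finite set lies in a member, so (b)
holds with $n=\infty$. All finite intersections are closed arcs, but the nerve
is contractible.
\end{remark*}

\end{document}
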